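\documentclass[aps,prd,groupedaddress]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\ks}{k\!\!\!/}
\begin{document}

\title{A CKM unitarity sum rule for the FCNC branching ratio of the top quark}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flavour-changing neutral current (FCNC) decays of the top quark can leave $BR(t\to bW)$ unchanged
if the operators behind them also suppress $t\to dW$ and $t\to sW$. We show that any such
suppression enhances $B$ mixing and $B\to\mu^+\mu^-$. For a unitary CKM matrix and arbitrary
complex couplings, the total FCNC branching ratio exceeds the deficit in $BR(t\to bW)$ by at most
$2.54$ times the apparent violation of third-row unitarity in $B$ mixing. If $BR(t\to bW)$ has its
Standard Model value, present data with the inclusive $|V_{cb}|$ give
$BR(t\to qX)<1.8\times10^{-4}$ at 95\% CL, summed over $q=u,c$ and over all bosons $X$. The
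previous bound under this condition was $4.0\times10^{-4}$, and the best direct limits for vector
bosons add up to about $5\times10^{-4}$.
\end{abstract}

\maketitle

\section{Introduction}

The LHC has produced enough top quarks to probe FCNC branching ratios of order $10^{-4}$ and
below. In the Standard Model (SM) these are at most of order $10^{-12}$, so any signal would be
new physics. The dedicated searches give, at 95\% CL,
\begin{equation}
BR(t\to cg)<3.7\times10^{-4},\qquad BR(t\to cZ)<1.3\times10^{-4},\qquad
BR(t\to c\gamma)<1.5\times10^{-5},
\label{eq:direct}
\end{equation}
with tighter limits for the up quark~\cite{ATLASg,ATLASZ,CMSgamma}. Each assumes one coupling at a
time, and their sum is $5.2\times10^{-4}$. A recent simultaneous fit by CMS~\cite{CMSglobal} gives
similar or better limits for the $Z$ and Higgs bosons, but not for the gluon. Low-energy data
restrict several individual couplings much more strongly~\cite{Fox,Kala}. They have little hold on
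operators with a right-handed light quark, whose linear effects vanish with that quark's mass.

Ferreira and Santos~\cite{FS} proposed an inclusive approach. They observed that gauge invariance
makes some FCNC operators interfere with the SM amplitudes for $t\to dW$ and $t\to sW$ (see
also~\cite{Datta}). They scanned the couplings and read off the largest FCNC rate for which
$BR(t\to bW)$ keeps the value predicted by a unitary CKM matrix. The result was
$BR(t\to qX)<4.0\times10^{-4}$, for $X$ a vector boson. The condition on $BR(t\to bW)$ is an
assumption in its own right. It does not follow from unitarity, since a gluon dipole with a
right-handed charm quark lowers $BR(t\to bW)$ without touching the CKM matrix.

In this work we replace the scan by an inequality. Let
\begin{equation}
D=|V_{tb}|^2-BR(t\to bW),\qquad N=|V_{ub}|^2+|V_{cb}|^2=|V_{td}|^2+|V_{ts}|^2 ,
\end{equation}
so that $D=0$ is the condition of Ref.~\cite{FS}. Let $N_M$ and $N_\mu$ be the values of
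$|V_{td}|^2+|V_{ts}|^2$ that SM formulae would extract from $\Delta M_{d,s}$ and from
$B_{d,s}\to\mu^+\mu^-$. We will show that
\begin{equation}
BR(t\to qX)\;\le\;\frac{D+\max(\Delta,0)}{|V_{tb}|^2},
\label{eq:main}
\end{equation}
where $\Delta$ is any weighted mean of
\begin{equation}
\Delta_M=2.54\,(N_M-N)\qquad\text{and}\qquad\Delta_\mu=1.68\,(N_\mu-N).
\label{eq:deltas}
\end{equation}
The inequality holds at leading order in QCD, for all values of the couplings at once, and contains
no logarithm of the new-physics scale. If one unitary matrix describes both semileptonic decays and
$B$ mixing, then $\Delta_M=0$, and $D=0$ leaves no room for FCNC decays at all.

The terms of the loop amplitudes linear in the top dipole are known~\cite{Fox,DFK1,DFK2,ACFG}. We
derive them again because the argument rests on their sign relative to the interference in top
decay. To our knowledge the inequality~\eqref{eq:main} and the bounds drawn from it are new.

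Section~\ref{sec:op} fixes the operators. Section~\ref{sec:br} treats the top decays and
section~\ref{sec:loop} the $B$ meson amplitudes. In section~\ref{sec:res} we prove
eq.~\eqref{eq:main} and apply it to data. We conclude in section~\ref{sec:conc}.

\section{Effective operators and the charged-current vertex}
\label{sec:op}

We use the non-redundant dimension-six basis of Ref.~\cite{Warsaw}, with coefficients defined at
the electroweak scale. The operators that couple the top to a light up-type quark and a boson are
the dipoles
\begin{equation}
(\bar Q_j\sigma^{\mu\nu}T^Au_k)\,\tilde\phi\,G^A_{\mu\nu},\qquad
(\bar Q_j\sigma^{\mu\nu}\tau^Iu_k)\,\tilde\phi\,W^I_{\mu\nu},\qquad
(\bar Q_j\sigma^{\mu\nu}u_k)\,\tilde\phi\,B_{\mu\nu},
\label{eq:dip}
\end{equation}
the operators
\begin{equation}
(\phi^\dagger i\overleftrightarrow{D}_\mu\phi)(\bar u_j\gamma^\mu u_k),\qquad
(\phi^\dagger\phi)(\bar Q_ju_k)\,\tilde\phi ,
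\label{eq:other}
\end{equation}
and two current operators built from doublets alone. Here $u_k$ is a right-handed singlet, and the
doublet $Q_j$ contains the left-handed up-type mass eigenstate $j$. One of the indices $j,k$ is $t$
and the other is $u$ or $c$.

Like Ref.~\cite{FS}, we leave out the two doublet operators. The isotriplet one would make the
matrix of vector $W$ couplings non-unitary, and in its absence the isosinglet one would give
tree-level FCNCs among down-type quarks. The operators with covariant derivatives used in
Ref.~\cite{FS} are redundant~\cite{JAAS}, and we apply this selection after eliminating them. All
coefficients in eqs.~\eqref{eq:dip} and~\eqref{eq:other} are arbitrary complex numbers. We assume
that there is no other new physics in charged top decays or in the $B$ observables, and we set the
light quark masses to zero.

In unitary gauge only one type of operator modifies $t\to d_iW$, with $i=d,s,b$. It is
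\begin{equation}
{\cal L}\supset\sum_{q=u,c}\frac{C_q}{\Lambda^2}\,
(\bar Q_q\sigma^{\mu\nu}\tau^It_R)\,\tilde\phi\,W^I_{\mu\nu}+{\rm h.c.}
\end{equation}
For an outgoing $W$ of momentum $k$ the vertex becomes $-ig\,\Gamma_i^\mu/\sqrt2$, where
\begin{equation}
\Gamma_i^\mu=V_{ti}^*\left[\gamma^\mu P_L+r_i\,\frac{i\sigma^{\mu\nu}k_\nu}{M_W}P_R\right],
\qquad
r_i=\frac{\sqrt2\,v^2}{\Lambda^2\,V_{ti}^*}\sum_{q=u,c}V_{qi}^*\,C_q ,
\label{eq:vertex}
\end{equation}
and $v=246$ GeV. We write $r_i=\rho_i+i\eta_i$. Orthogonality of the CKM rows gives
\begin{equation}
\sum_{i=d,s,b}|V_{ti}|^2\,r_i=0 .
\label{eq:orth}
\end{equation}
Thus $r_d$ and $r_s$ are independent, and $r_b$ is suppressed by $N\simeq1.8\times10^{-3}$. We keep
the terms quadratic in $r_{d,s}$, since they are of the same order as the FCNC widths.

\section{FCNC contributions to $BR(t\to bW)$}
\label{sec:br}

Let $p$ and $p'$ be the momenta of the top and of the light quark, and let $\xi=M_W/m_t$. Between
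their spinors,
\begin{equation}
i\sigma^{\mu\nu}k_\nu P_R\;\to\;-m_t\gamma^\mu P_L+(p+p')^\mu P_R .
\end{equation}
For a transverse $W$ the last term drops out, so the SM amplitude is multiplied by $1-r_i/\xi$.

For a longitudinal $W$ we take $\epsilon=k/M_W-M_W\,p'/(k\cdot p')$. Then
$\epsilon_\mu\gamma^\mu P_L\to P_R/\xi$ and $\epsilon\cdot(p+p')=(m_t^2-M_W^2)/M_W$, and the SM
amplitude is multiplied by $1-\xi r_i$.

The SM transverse and longitudinal rates are in the ratio $2\xi^2:1$. Therefore
\begin{equation}
\Gamma(t\to d_iW)=\Gamma_0\,|V_{ti}|^2\,\frac{|1-\xi r_i|^2+2|\xi-r_i|^2}{1+2\xi^2}
=\Gamma_0\,|V_{ti}|^2\left(1-2\kappa\rho_i+\lambda|r_i|^2\right),
\label{eq:width}
\end{equation}
where $\Gamma_0$ is the SM width for unit mixing. For $m_t=172.5$ GeV and $M_W=80.37$ GeV,
\begin{equation}
\kappa=\frac{3\xi}{1+2\xi^2}=0.975,\qquad\lambda=\frac{2+\xi^2}{1+2\xi^2}=1.546 .
\end{equation}
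This agrees with Ref.~\cite{AS06}. The interference term is proportional to $(m_t^2-M_W^2)^2$,
whereas Ref.~\cite{FS} has $m_t^4-M_W^4$.

Let $R=\Gamma(t\to bW)/\sum_i\Gamma(t\to d_iW)$, and define
\begin{equation}
E=2\kappa\sum_{i=d,s}|V_{ti}|^2\rho_i,\qquad
K=\sum_{i=d,s}|V_{ti}r_i|^2,\qquad K'=K+|V_{tb}r_b|^2 .
\end{equation}
By eq.~\eqref{eq:orth} the interference cancels in the total charged width, which equals
$\Gamma_0(1+\lambda K')$. It follows that
\begin{equation}
BR(t\to bW)=\left[1-BR(t\to qX)\right]R,\qquad
1-R=\frac{N-E+\lambda K}{1+\lambda K'} .
\label{eq:R}
\end{equation}
Here $BR(t\to qX)$ is the sum over all remaining decay modes, whose individual widths we never
need. Equation~\eqref{eq:R} shows that FCNC decays can be hidden only if $E>0$.

\section{FCNC contributions to $B$ mixing and $B\to\mu^+\mu^-$}
\label{sec:loop}

We compute the one-loop $b\to d_i$ amplitudes, $i=d,s$, at zero external momenta and in unitary
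gauge (see Ref.~\cite{HTV} for the SM case).

Only the vertex~\eqref{eq:vertex} and its gauge completion matter. The neutral dipole vertices and
the flavour-changing Higgs vertices enter at two loops or with powers of the external momenta.
Photon exchange gives a vector lepton current, which does not contribute to $B\to\mu^+\mu^-$.
Operators with $u_R$ or $c_R$ need a light mass insertion at first order, and have no CKM
enhancement at second order. We also drop $r_b$, which changes the coefficients in
eq.~\eqref{eq:deltas} by a relative amount $N$.

We set $M_W=1$ and write $r=r_i$, $x=\bar m_t^2/M_W^2$ and $u=-k^2$. The $W$ propagator is
$i[\Pi_T/(1+u)+\Pi_L]$, where $\Pi_L^{\mu\nu}=k^\mu k^\nu/k^2$ and $\Pi_T=g-\Pi_L$. The top and the
$W$ carry the same momentum $k$, and $i\sigma^{\mu\nu}k_\nu=-\Pi_T^{\mu\rho}\gamma_\rho\ks$. Hence
\begin{equation}
\Gamma_i^\mu\,(\ks+\sqrt x)\,\gamma^\nu P_L=
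V_{ti}^*\left(g^{\mu\rho}-r\sqrt x\,\Pi_T^{\mu\rho}\right)\gamma_\rho\ks\gamma^\nu P_L .
\label{eq:lemma}
\end{equation}
The dipole simply rescales the coupling of the transverse $W$, by the same factor as in the decay.

\subsection{Mixing}

The box contains
$\gamma^\mu\ks\gamma^\nu P_L\otimes\gamma^{\nu'}\ks\gamma^{\mu'}P_L$, contracted with two $W$
propagators. Averaging over the direction of $k$ in $n$ dimensions gives $w\,k^2\,{\cal O}$, with
${\cal O}=\gamma^\alpha P_L\otimes\gamma_\alpha P_L$. The weight is $w=1$ for the pair
$(g,\Pi_L)$, $w=1/n$ for $(\Pi_L,\Pi_L)$, and $w=1$ for $(g,g)$ at $n=4$. Consequently
\begin{equation}
w_{TT}=-\frac34,\qquad w_{TL}=\frac{n-1}{n},\qquad w_{LL}=\frac1n .
\end{equation}
The weight $w_{TT}$ multiplies only convergent integrals, so its four-dimensional value suffices.
With two full propagators, and with one of them restricted to its transverse part, we obtain
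respectively
\begin{equation}
\Omega=\frac{w_{TT}}{(1+u)^2}+\frac{2w_{TL}}{1+u}+w_{LL},\qquad
\Omega_T=\frac{w_{TT}}{(1+u)^2}+\frac{w_{TL}}{1+u}.
\end{equation}
At $n=4$ these equal $(1+2u+u^2/4)/(1+u)^2$ and $\tfrac34u/(1+u)^2$.

After removing the factor $V_{ti}^*V_{tb}$, a SM quark line summed over $u,c,t$ gives $A_0$. By
eq.~\eqref{eq:lemma}, a line with the dipole gives $A_1$ and makes its $W$ transverse. These
factors are
\begin{equation}
A_0=\frac{x}{u(u+x)},\qquad A_1=\frac{r\sqrt x}{u+x}.
\end{equation}
Each $W$ ends on exactly one $d_i$ vertex, so the complete box function is
\begin{equation}
S=\int_0^\infty u^2du\left[A_0^2\,\Omega+2A_0A_1\,\Omega_T+\frac{A_1^2\,w_{TT}}{(1+u)^2}\right]
=S_0(x)+\frac32\,x^{3/2}f(x)\,r-\frac34\,xf(x)\,r^2 .
\label{eq:S}
\end{equation}
The first term is the Inami--Lim function~\cite{IL}, and
\begin{equation}
f(x)=\int_0^\infty\frac{u^2\,du}{(u+x)^2(1+u)^2}=\frac{x+1}{(x-1)^2}-\frac{2x\ln x}{(x-1)^3}.
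\end{equation}

\subsection{Dimuon decays}

The $Z$ boson couples to
\begin{equation}
T_3-s_W^2Q=c_W^2Q-\tfrac12B-T_{3R},
\end{equation}
where $B$ is baryon number, $T_{3R}=\pm\tfrac12$ on right-handed quarks and $T_{3R}=0$ on
left-handed quarks and on the $W$. A constant field coupled to the conserved charges $Q$ and $B$ is
a pure gauge and induces no flavour change. This removes the $WWZ$ vertex, the contact vertex from
the gauge completion of the dipole, and the external self-energies. One penguin diagram remains,
with the $Z$ attached to $t_R$ with charge $-\tfrac12$. The numerator of its quark line is
\begin{equation}
\Gamma_i^\mu(\ks+\sqrt x)\gamma^\alpha P_R(\ks+\sqrt x)\gamma^\nu P_L=
V_{ti}^*\left(x\,g^{\mu\rho}+r\sqrt x\,u\,\Pi_T^{\mu\rho}\right)
\gamma_\rho\gamma^\alpha\gamma^\nu P_L .
\end{equation}
Contracting $\gamma_\rho\gamma^\alpha\gamma_\nu$ with $\Pi_L$ gives $\gamma^\alpha(2-n)/n$.
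Contracting it with $\Pi_T$ gives $n-1$ times as much.

The box with a lepton line has the Dirac structure already treated. Up to a vector lepton current,
the sum of the two diagrams is
$-\tfrac18g^4V_{ti}^*V_{tb}\,{\cal O}\int d^nk/(2\pi)^n\,(I_P-2I_B)$, where
\begin{equation}
I_P=\frac{n-2}{n\,(u+x)^2}\left[\frac{(n-1)(x+r\sqrt x\,u)}{1+u}+x\right],\qquad
I_B=A_0\,\Omega+A_1\,\Omega_T .
\end{equation}
In the usual normalization the amplitude is $Y=-\tfrac18\int u^{n/2-1}du\,(I_P-2I_B)$. At large
$u$,
\begin{equation}
I_P-2I_B\to\frac{n-4}{n}\,\frac{x+(n-1)\,r\sqrt x}{u^2}.
\end{equation}
The poles therefore cancel, leaving a term $-(x+3r\sqrt x)/2$ to be added to the four-dimensional
integral. The part of that integral linear in $r$ is $\tfrac32r\sqrt x\,(1-x)f(x)$. We obtain
\begin{equation}
Y=Y_0(x)+\frac{3}{16}\sqrt x\,\left[1+(x-1)f(x)\right]r,\qquad
Y_0=\frac x8\left[\frac{x-4}{x-1}+\frac{3x\ln x}{(x-1)^2}\right].
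\label{eq:Y}
\end{equation}
The function $Y_0$ is the known SM result~\cite{IL}. With $\bar m_t=165$ GeV and $s_W^2=0.231$,
eq.~\eqref{eq:Y} gives $\delta C_{10}=-\delta Y/s_W^2=-2.41\,r$, in agreement with Table I of
Ref.~\cite{DFK2}.

For $\bar m_t=162.5$ GeV we have $x=4.088$, $f=0.1426$, $S_0=2.30$ and $Y_0=0.940$. Then
\begin{equation}
\frac{S}{S_0}=1+a_1r-a_2r^2,\qquad\frac{Y}{Y_0}=1+a_\mu r,\qquad
a_1=0.769,\quad a_2=0.190,\quad a_\mu=0.581 .
\label{eq:coef}
\end{equation}
Both $a_1$ and $a_\mu$ are positive. A dipole that suppresses $t\to d_iW$ enhances both loop
amplitudes.

\section{Analysis of results}
\label{sec:res}

\subsection{The sum rule}

A modulus is at least as large as the real part. Hence, for every complex $r_i$,
\begin{equation}
\frac{\Delta M_i}{\Delta M_i^{SM}}=|1+a_1r_i-a_2r_i^2|\;\ge\;1+a_1\rho_i-a_2|r_i|^2 .
\label{eq:ineqM}
\end{equation}

For the dimuon modes we need the time-integrated rate~\cite{BFGK}. Its ratio to the SM value is
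\begin{equation}
{\cal R}_i=|1+a_\mu r_i|^2\left[1-y\left(1-\cos(2\varphi_Y-\varphi_S)\right)\right].
\end{equation}
Here $\varphi_Y$ and $\varphi_S$ are the phases of $Y/Y_0$ and $S/S_0$. The width difference gives
$y\simeq0$ for $B_d$ and $y\simeq0.06$ for $B_s$. The latter rises to about $0.11$ if the lifetime
dependence of the efficiency is included~\cite{LHCb}. Using
$1-\cos(2\varphi_Y-\varphi_S)\le4\sin^2\varphi_Y+\varphi_S^2$, we find
\begin{equation}
{\cal R}_i\;\ge\;(1+a_\mu\rho_i)^2(1-y\varphi_S^2)+a_\mu^2\eta_i^2\,(1-4y-y\varphi_S^2).
\end{equation}
Data give $|\varphi_S|<0.1$ for $B_s$~\cite{PDG}. The second term is therefore non-negative, and
$y\varphi_S^2\lesssim10^{-3}$ can be neglected. Thus
\begin{equation}
{\cal R}_i\;\ge\;1+2a_\mu\rho_i .
\label{eq:ineqmu}
\end{equation}

By definition $N_M=\sum_{i=d,s}|V_{ti}|^2\Delta M_i/\Delta M_i^{SM}$ and
$N_\mu=\sum_{i=d,s}|V_{ti}|^2{\cal R}_i$. We multiply eqs.~\eqref{eq:ineqM}
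and~\eqref{eq:ineqmu} by $|V_{ti}|^2$ and sum over $i$, which gives
\begin{equation}
E\le\frac{2\kappa}{a_1}(N_M-N)+\frac{2\kappa a_2}{a_1}K,\qquad
E\le\frac{\kappa}{a_\mu}(N_\mu-N).
\end{equation}
The coefficients $2\kappa/a_1=2.54$ and $\kappa/a_\mu=1.68$ are those of eq.~\eqref{eq:deltas},
and $2\kappa a_2/a_1<0.49$. So $E\le\Delta+0.49K$ for any weighted mean $\Delta$.

The Cauchy--Schwarz inequality applied to eq.~\eqref{eq:orth} gives $K'\le K/|V_{tb}|^2$. From
eq.~\eqref{eq:R} we then have
\begin{equation}
R-|V_{tb}|^2=\frac{E-\lambda K+\lambda NK'}{1+\lambda K'}
\le\frac{\Delta-\left(\lambda-0.49-\lambda N/|V_{tb}|^2\right)K}{1+\lambda K'}
\le\max(\Delta,0),
\label{eq:Rbound}
\end{equation}
because the coefficient in brackets is positive. Finally,
\begin{equation}
BR(t\to qX)=1-\frac{|V_{tb}|^2-D}{R}\;\le\;\frac{D+\max(\Delta,0)}{|V_{tb}|^2+\max(\Delta,0)} ,
\end{equation}
which implies eq.~\eqref{eq:main}.

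The coefficients in eq.~\eqref{eq:deltas} cannot be lowered. To see this, take $r_d=0$ and $r_s$
small and positive, and adjust the right-handed gluon dipole so that $D=0$. Then
$BR(t\to qX)=\Delta_M=\Delta_\mu$, up to relative corrections of order $r_s$ and $N$.

\subsection{Numerical bounds}

The three inputs are obtained as follows.

\emph{Tree-level decays.} We take $|V_{ub}|=(3.82\pm0.20)\times10^{-3}$~\cite{PDG} and the
inclusive value $|V_{cb}|=(41.97\pm0.48)\times10^{-3}$~\cite{FG}. The latter is also the choice
made in the SM prediction of Ref.~\cite{CM}.

\emph{Mixing.} Ref.~\cite{BB} finds $|V_{tb}V_{ts}|=41.22\times10^{-3}$ and
$|V_{tb}V_{td}|=8.58\times10^{-3}$. Its theory error on $\Delta M_s$ is $^{+3.1}_{-4.1}\%$, and we
apply the larger side to $N_M$.

\emph{Dimuon decays.} In units of $10^{-9}$, the $B_s$ branching ratio is $3.25\pm0.29$ at
LHCb~\cite{LHCb}, $3.83\pm0.43$ at CMS~\cite{CMSmumu} and $2.8\pm0.75$ at
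ATLAS~\cite{ATLASmumu}, where we have symmetrized the errors. Treating 3\% of each value as a
common error, the average is $3.37\pm0.24$. The SM value is $3.64$ for
$|V_{ts}|^2=1701\times10^{-6}$, with an error of 2.4\% from sources other than the CKM
matrix~\cite{CM}. The apparent $|V_{ts}|^2$ is thus $(1575\pm118)\times10^{-6}$. For $B_d$ we use
the LHCb value $(1.14\pm0.42)\times10^{-10}$ and the SM ratio of branching ratios,
$0.626\,|V_{td}/V_{ts}|^2$. The apparent $|V_{td}|^2$ is $(85\pm32)\times10^{-6}$.

Altogether,
\begin{equation}
N=(1776\pm40)\times10^{-6},\qquad N_M=(1776\pm76)\times10^{-6},\qquad
N_\mu=(1660\pm122)\times10^{-6}.
\end{equation}
The common dependence on $f_{B_s}$ and $m_t$ gives a correlation of about 5\% between $N_M$ and
$N_\mu$. We treat all errors as Gaussian and find
\begin{equation}
\Delta_M=(0.0\pm2.2)\times10^{-4},\qquad\Delta_\mu=(-1.9\pm2.2)\times10^{-4}.
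\end{equation}
Since the errors are equal, the mean of least variance has equal weights:
\begin{equation}
\Delta=1.268\,N_M+0.839\,N_\mu-2.107\,N=(-0.98\pm1.67)\times10^{-4}.
\end{equation}
At one-sided 95\% CL, eq.~\eqref{eq:main} becomes
\begin{equation}
BR(t\to qX)\;<\;D/|V_{tb}|^2+1.8\times10^{-4}.
\label{eq:bound}
\end{equation}
For $D=0$ this is less than half the bound of Ref.~\cite{FS}, and it includes Higgs modes as well.
It is also half the direct limit on $t\to cg$ alone, and about a third of the sum of the
limits~\eqref{eq:direct}. We know of no stronger bound on the total FCNC rate under this condition.

The number in eq.~\eqref{eq:bound}, unlike the sum rule, depends on the inputs in three ways.
\begin{itemize}
\item It is sensitive to $|V_{cb}|$. The average of inclusive and exclusive determinations,
$(41.1\pm1.2)\times10^{-3}$~\cite{PDG}, gives $4.7\times10^{-4}$. An exclusive value of
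$(39.5\pm0.5)\times10^{-3}$ gives $6.0\times10^{-4}$. The numerical gain over Ref.~\cite{FS}
therefore requires the inclusive determination.
\item It benefits from the slightly low $B_s\to\mu^+\mu^-$ rate. A central value $\Delta=0$ would
give $2.8\times10^{-4}$.
\item If $D$ is measured from the central value of $N$ rather than from its true value, the error
on $N$ enters once more and the number becomes $2.2\times10^{-4}$.
\end{itemize}
We have not computed the QCD corrections to $\kappa$, $a_1$ and $a_\mu$. They rescale $\Delta$, by
an amount we estimate at 10\%, but do not shift its zero. The neglected charm mass terms are
estimated to be below 1\% of $N$, $N_M$ and $N_\mu$ for couplings allowed by
eq.~\eqref{eq:direct}.

The same formulae restrict the charged decays without any assumption on $D$.
Equation~\eqref{eq:Rbound} gives $1-R\ge\min(N,N-\Delta)$, where
$N-\Delta=(1.87\pm0.19)\times10^{-3}$. Hence $1-R>1.5\times10^{-3}$ at 95\% CL.

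For the opposite direction we use the fit of Ref.~\cite{Charles} to $h_i=|S/S_0-1|$. Adding twice
the upper errors to its central values gives $h_s<0.15$ and $h_d<0.40$. The inequality
$|a_1r_i-a_2r_i^2|\le h_i$ has one set of solutions near the origin and another with $\rho_i>3.4$.
The second would enhance the dimuon rate more than eightfold and is excluded. The first has
$|r_s|<0.21$ and $|r_d|<0.62$, so the factor in brackets in eq.~\eqref{eq:width} is below $1.48$
for $s$ and $2.81$ for $d$. With $|V_{ts}|^2<1.8\times10^{-3}$ and $|V_{td}|^2<0.9\times10^{-4}$ we
obtain
\begin{equation}
0.9970<R<0.9985 ,
\label{eq:window}
\end{equation}
to be compared with the direct limit $R>0.955$~\cite{CMSR}.

\section{Conclusions}
\label{sec:conc}

With a unitary CKM matrix, only the left-handed weak dipole can hide FCNC decays from
$BR(t\to bW)$. We have shown that, in doing so, it makes the third row of the CKM matrix, as
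measured in loops, appear larger than the third column, as measured at tree level. The resulting
sum rule, eq.~\eqref{eq:main}, covers all the operators considered, with arbitrary phases and
cancellations among them.

Under the condition of Ref.~\cite{FS}, and with the inclusive $|V_{cb}|$, it gives
$BR(t\to qX)<1.8\times10^{-4}$. This bound tends to zero if the unitarity tests improve and
continue to agree.

The bound remains conditional. No experiment has measured $BR(t\to bW)$ to a precision of
$10^{-4}$, so we have not improved the unconditional LHC limits, and for the photon and $Z$ channels
those limits are still the stronger ones. The sum rule itself and the range~\eqref{eq:window} do
not depend on that condition. They imply that a $t\to cg$ rate near its present limit would have to
lower $BR(t\to bW)$ by about $2\times10^{-4}$ or more.

\end{document}
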